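# On the flux of potential enstrophy at arbitrary buoyancy Reynolds number

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact laws for Ertel's potential vorticity are derived for stationary, randomly forced solutions of the Boussinesq equations, without assuming isotropy or linearity of the potential vorticity. A Kármán–Howarth equation for the filtered flow gives the potential enstrophy flux in closed form at all Rossby and Froude numbers. Under uniform bounds on the velocity and buoyancy, the 2/3-law is proved, with an error estimate, when the Rossby or Froude number tends to zero and the Reynolds number tends to infinity in any order. The buoyancy Reynolds number may therefore be arbitrarily large. The coefficient in the law is the input of linear potential enstrophy. The dissipation rate, which is computed exactly for smooth solutions, exceeds this input by a factor that grows in proportion to the buoyancy Reynolds number.

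## 1. Introduction

The potential vorticity of a Boussinesq fluid,

$$q=(f\hat{\mathbf z}+\boldsymbol\omega)\cdot(N\hat{\mathbf z}+\nabla\theta)-fN=q_1+q_2,\qquad q_1=N\omega_3+f\partial_z\theta,\quad q_2=\boldsymbol\omega\cdot\nabla\theta,\tag{1.1}$$

is conserved by fluid particles in the absence of forcing and diffusion (Ertel 1942). Here $f$ is the Coriolis parameter, $N$ the buoyancy frequency, $\boldsymbol\omega$ the vorticity and $N\theta$ the buoyancy fluctuation. The potential enstrophy $\langle q^2\rangle/2$ is thus a quartic invariant. In the quasi-geostrophic (QG) limit $q_2$ is discarded, and Charney (1971) argued that the resulting quadratic invariant cascades to small scales. Herring, Kerr & Rotunno (1994) simulated the opposite case $f=N=0$ and found that viscosity acts on potential enstrophy at all scales.

Kurien, Smith & Wingate (2006; hereafter KSW) obtained the 2/3-law

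$$\langle\delta u_L\,q\,q'\rangle=\tfrac23\,\varepsilon_Q\,r,\tag{1.2}$$

where $\delta u_L$ is the longitudinal velocity increment between two points a distance $r$ apart and $\varepsilon_Q$ is the dissipation rate of potential enstrophy. They assumed local isotropy, a finite inviscid limit of $\varepsilon_Q$, and negligible viscous terms at fixed $r$. They also sent the Rossby and Froude numbers $Ro$ and $Fr$ to infinity or to zero before increasing the Reynolds number $Re$. In the QG case this makes the buoyancy Reynolds number $Re_b\sim Re\,Fr^2$ vanish.

Later work has kept the potential vorticity linear. Lindborg (2007) derived third-order relations for the QG equations. Aluie & Kurien (2011) measured constant fluxes in simulations where $q\approx q_1$. Waite (2013), however, found that $q_1$ ceases to dominate once $Re_b\gtrsim1$, which is the usual geophysical situation. Bedrossian *et al.* (2019, 2020) proved flux laws for the stochastic Navier–Stokes equations, assuming that the energy (in two dimensions, the enstrophy) is $o(Re)$. Their method has been extended to $\beta$-plane, surface QG and Charney–Hasegawa–Mima flows (Cacchiò, Hannani & Staffilani 2026; Liu, Lu & Wang 2026; Jiao & Wang 2026), each with a linear transported scalar. We know of no corresponding result for Ertel's potential vorticity.

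Our approach has two ingredients. First, we use the potential vorticity of the filtered fields, a diagnostic recommended by Bodner & Fox-Kemper (2020). Its viscous terms can be controlled by the energy. Second, we evaluate the input by white-noise forcing, as Novikov (1965) did for energy. With the averages and hypotheses specified below, we obtain

$$\Pi_\ell=\tfrac13\eta_u\langle|N\hat{\mathbf z}+\nabla\bar\theta|^2\rangle+\tfrac13\eta_\theta\langle|f\hat{\mathbf z}+\bar{\boldsymbol\omega}|^2\rangle,\tag{1.3a}$$

$$\langle\delta u_L\,q\,q'\rangle=\tfrac23\,\varepsilon_L\,r\qquad\text{uniformly in }Re_b.\tag{1.3b}$$

Here $\Pi_\ell$ is the potential enstrophy flux through scale $\ell$, and $\eta_u,\eta_\theta$ are constants of the forcing. The coefficient $\varepsilon_L$ is the input of $\langle q_1^2\rangle/2$. The fields in (1.3b) are the filtered ones or, in the QG limit, the unfiltered $q_1$ and balanced velocity.

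Section 2 derives the Kármán–Howarth equation and (1.3a). Section 3 shows that the assumptions behind (1.2) fail for nonlinear potential vorticity, and then proves (1.3b). Section 4 collects the results.

## 2. The Kármán–Howarth equation for the filtered flow

In a periodic box of side $2\pi$ we consider $\nabla\cdot\mathbf u=0$ and

$$\begin{aligned}
d\mathbf u+(\mathbf u\cdot\nabla\mathbf u+f\hat{\mathbf z}\times\mathbf u+\nabla p-N\theta\hat{\mathbf z})\,dt&=(\nu\nabla^2\mathbf u+\mathbf F)\,dt+\textstyle\sum_n\boldsymbol\phi_n\,d\beta_n,\\
d\theta+(\mathbf u\cdot\nabla\theta+Nw)\,dt&=(\kappa\nabla^2\theta+S)\,dt+\textstyle\sum_n\psi_n\,d\beta_n.
\end{aligned}\tag{2.1}$$

For $N=0$, $\theta$ is a passive scalar. We write $v=(\mathbf u,\theta)$, $M=\max(N,|f|)$ and $\mu=\max(\nu,\kappa)\le1$. The stirring is of order one, so $Ro\sim1/|f|$, $Fr\sim1/N$ and $Re\sim1/\nu$.

The $\beta_n$ are finitely many independent Brownian motions. The functions $(\boldsymbol\phi_n,\psi_n)$ are fixed, contain only wavenumbers $0<|\mathbf k|\le k_f$, and have a covariance that depends only on the separation. The optional force $(\mathbf F,S)$ lies in the same band and is stationary and non-anticipating. It may depend on the flow, as a large-scale drag does. Both $\boldsymbol\phi_n$ and $\mathbf F$ are solenoidal.

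Braces $\{\cdot\}$ denote the box average, and $\langle\cdot\rangle=\mathbb E\{\cdot\}$. The random norm $|\cdot|_p$ is the $L^p$ norm over the box, while $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$. Constants $C$ never depend on $f,N,\nu,\kappa$, and subscripts indicate dependence on scales.

By a *solution* we mean a stationary process with zero box average whose Fourier coefficients obey (2.1) in the Itô sense. We require that $\langle|\nabla v|^2\rangle$ and all the moments

$$\mathcal M_p=\mathbb E\big(|v|_2+|(\mathbf F,S)|_2\big)^p$$

be finite. When $(\mathbf F,S)$ is zero or a linear drag, the Galerkin construction of Flandoli & Gatarek (1995) gives such solutions, because the terms in $f$ and $N$ conserve energy. For these solutions the viscous and drag dissipation together are at most $\varepsilon=\frac12\sum_n\{|\boldsymbol\phi_n|^2+\psi_n^2\}$. At fixed $\nu,\kappa$ their moments are bounded independently of $f$ and $N$.

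The noise enters through the six-vectors $c_n=(\nabla\times\boldsymbol\phi_n,\nabla\psi_n)$ and the matrix

$$\mathsf A(\mathbf h)=\tfrac12\textstyle\sum_n c_n(\mathbf x)\otimes c_n(\mathbf x+\mathbf h),\qquad|\mathsf A(\mathbf h)|\le\eta:=\operatorname{tr}\mathsf A(0).$$

We call the forcing *symmetric* if $\mathsf A(0)=\frac13\operatorname{diag}(\eta_u\mathsf I,\eta_\theta\mathsf I)$. This holds when $\mathbf u$ and $\theta$ are stirred independently with cubic symmetry. Put $Y_0=(N\hat{\mathbf z},f\hat{\mathbf z})$ and $s_F=N(\nabla\times\mathbf F)_3+f\partial_zS$. The net input of linear potential enstrophy is then

$$\varepsilon_L=Y_0\cdot\mathsf A(0)Y_0+\langle q_1s_F\rangle.\tag{2.2}$$

For symmetric forcing the first term equals $(N^2\eta_u+f^2\eta_\theta)/3$.

### 2.1. Equation for the two-point correlation function

Let an overbar denote convolution with $G_\ell=\ell^{-3}G(\cdot/\ell)$, where $\ell k_f\le1$. The transform $\hat G$ is smooth and radial, equals 1 for $|\mathbf k|\le1$, and vanishes for $|\mathbf k|\ge2$. The filtered fields obey (2.1) with the molecular terms replaced by $-\nabla\cdot\boldsymbol\tau$ and $-\nabla\cdot\boldsymbol\sigma$, where

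$$\boldsymbol\tau=\overline{\mathbf u\mathbf u}-\bar{\mathbf u}\bar{\mathbf u}-\nu\nabla\bar{\mathbf u},\qquad\boldsymbol\sigma=\overline{\mathbf u\theta}-\bar{\mathbf u}\bar\theta-\kappa\nabla\bar\theta.\tag{2.3}$$

Define

$$\mathbf g=N\hat{\mathbf z}+\nabla\bar\theta,\qquad\mathbf a=f\hat{\mathbf z}+\bar{\boldsymbol\omega},\qquad q_\ell=\mathbf a\cdot\mathbf g-fN,\qquad Y=(\mathbf g,\mathbf a)=Y_0+y.$$

Note that $q_\ell$ is not $\bar q$.

The filtered fields have finitely many modes, so the ordinary Itô formula applies to $q_\ell$. As in Ertel's theorem, the stretching terms cancel and the baroclinic term $N\nabla\bar\theta\times\hat{\mathbf z}$ is orthogonal to $\mathbf g$. The Itô correction $\nabla\cdot\sum_n\psi_n\nabla\times\boldsymbol\phi_n$ vanishes, because the sum is independent of position. In the flux form of Haynes & McIntyre (1987), the result is

$$dq_\ell+\bar{\mathbf u}\cdot\nabla q_\ell\,dt=(R-\nabla\cdot\mathbf J)\,dt+\textstyle\sum_nc_n\cdot Y\,d\beta_n,\tag{2.4}$$

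$$\mathbf J=(\nabla\cdot\boldsymbol\tau)\times\mathbf g+\mathbf a\,\nabla\cdot\boldsymbol\sigma,\qquad R=\mathbf g\cdot\nabla\times\mathbf F+\mathbf a\cdot\nabla S.$$

Let primes denote values at $\mathbf x+\mathbf h$, and let $\delta\mathbf u=\mathbf u'-\mathbf u$. Applying Itô's formula to $\{q_\ell q_\ell'\}$ and using stationarity gives the Kármán–Howarth equation

$$\nabla_{\mathbf h}\cdot\langle\delta\bar{\mathbf u}\,q_\ell q_\ell'\rangle=2\langle Y\cdot\mathsf A(\mathbf h)Y'\rangle+\big\langle q_\ell'(R-\nabla\cdot\mathbf J)+q_\ell(R-\nabla\cdot\mathbf J)'\big\rangle.\tag{2.5}$$

In place of isotropy we average over separations, following Duchon & Robert (2000). Fix a smooth probability density $\varpi$ supported in $(\frac12,1)$; its support may be as narrow as one likes. For a solenoidal $\mathbf u$ and a scalar $q$, let $\mathcal S(\rho)$ be the mean of $\langle\delta u_L\,qq'\rangle$ over the sphere $|\mathbf h|=\rho$, and set

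$$T[\mathbf u,q](r)=\int\varpi(s)\,\frac{\mathcal S(sr)}{sr}\,ds.$$

A 2/3-law states that $T$ equals two-thirds of a flux, independently of $r$.

By the divergence theorem, $3\mathcal S(\rho)/\rho$ is the mean of $\nabla_{\mathbf h}\cdot\langle\delta\mathbf u\,qq'\rangle$ over the ball of radius $\rho$. Averaging the normalized indicator functions of the balls of radius $sr$ with weight $\varpi$ gives a kernel $K_r=r^{-3}K(\cdot/r)$. This kernel is smooth, radial and compactly supported, with unit integral, and

$$T[\mathbf u,q](r)=-\tfrac23\langle q\,\mathbf u\cdot\nabla(K_r*q)\rangle.\tag{2.6}$$

We use (2.6) as the definition when the fields are not smooth.

Now integrate (2.5) against $K_r$, with $rk_f\le1$, and put $X=K_r*q_\ell$. The cross terms between $Y_0$ and $y$ vanish because $\{y\}=0$. Hence

$$\tfrac32T[\bar{\mathbf u},q_\ell]=\varepsilon_L(r)+\int K_r\langle y\cdot\mathsf Ay'\rangle\,d\mathbf h+\langle\nabla X\cdot\mathbf J\rangle+\mathcal E,\tag{2.7}$$

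where $\mathcal E=\langle XR\rangle-\langle(K_r*q_1)s_F\rangle$ and

$$\varepsilon_L(r):=\int K_r\,Y_0\cdot\mathsf AY_0\,d\mathbf h+\langle(K_r*q_1)s_F\rangle=\varepsilon_L+O\big(M^2r^2(1+\mathcal M_2)\big).\tag{2.8}$$

The last estimate holds because $K$ is even and the forces are band-limited.

### 2.2. Non-diffusive limit and the flux law

Take $\mathbf F=0$ and $S=0$. Let $\mathbf J^s$ be the part of $\mathbf J$ due to the subfilter terms in (2.3). These terms remove resolved potential enstrophy $\langle q_\ell^2\rangle/2$ at the rate

$$\Pi_\ell=-\langle\nabla q_\ell\cdot\mathbf J^s\rangle.$$

This is the flux through scale $\ell$, analogous to the one defined for linear potential vorticity by Aluie & Kurien (2011). At $\mathbf h=0$ the left side of (2.5) is $2\langle q_\ell\bar{\mathbf u}\cdot\nabla q_\ell\rangle=0$. Therefore

$$\Pi_\ell+D_\ell=\langle Y\cdot\mathsf A(0)Y\rangle,\qquad D_\ell=-\big\langle q_\ell(\nu\,\mathbf g\cdot\nabla^2\bar{\boldsymbol\omega}+\kappa\,\mathbf a\cdot\nabla^2\nabla\bar\theta)\big\rangle.\tag{2.9}$$

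Only filtered fields occur in $D_\ell$, and each of their derivatives is bounded pointwise by $C_\ell|v|_2$. Thus

$$|D_\ell|\le C_\ell\,\mu\,\mathbb E\big[(M+|v|_2)^2|v|_2^2\big].$$

We have proved the following flux law. *For any fixed $f$, $N$ and $\ell$, if $\mu\to0$ and $\mu\mathcal M_4\to0$, then*

$$\Pi_\ell=\varepsilon_L+\langle y\cdot\mathsf A(0)y\rangle+o(1).\tag{2.10}$$

*Both terms on the right are non-negative. For symmetric forcing, (2.10) is (1.3a).*

The hypothesis is a fourth-moment version of that of Bedrossian *et al.* (2019). It allows the energy to grow without bound.

## 3. Regimes of rotation and stratification

### 3.1. Rotation and stratification are fixed or absent

In this subsection $\mathbf F=0$, $S=0$, and the forcing is symmetric with $\eta_u,\eta_\theta>0$. For $M>0$, (2.10) gives

$$\Pi_\ell/\varepsilon_L-1\asymp\langle|\nabla\bar v|^2\rangle/M^2\tag{3.1}$$

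in the inviscid limit, where $\asymp$ denotes two-sided bounds with constant factors. The flux is therefore close to $\varepsilon_L$ exactly when the resolved gradients are small compared with $M$.

For example, an energy spectrum $\varepsilon^{2/3}k^{-5/3}$ makes the right side of order $(\ell_O/\ell)^{4/3}$, where $\ell_O=(\varepsilon/M^3)^{1/2}$ is the Ozmidov or Zeman scale. For $f=N=0$ the same spectrum gives $\Pi_\ell\asymp\ell^{-4/3}$, and there is no range of constant flux.

To compare with KSW, suppose for the rest of this subsection that the solutions are smooth, with finite moments of all derivatives. We may then omit the filter, which we indicate by $\ell=0$. In that case $\Pi_0=0$ and $D_0=\varepsilon_Q$. Writing $\varepsilon_K=\nu\langle|\boldsymbol\omega|^2\rangle$ and $\varepsilon_P=\kappa\langle|\nabla\theta|^2\rangle$, we obtain from (2.9) and the energy balance

$$\varepsilon_Q=\varepsilon_L+\frac{\eta_u\varepsilon_P}{3\kappa}+\frac{\eta_\theta\varepsilon_K}{3\nu},\qquad\varepsilon_K+\varepsilon_P=\varepsilon.\tag{3.2}$$

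At fixed Prandtl number it follows that $\varepsilon_Q-\varepsilon_L\asymp1/\nu$, so $\varepsilon_Q$ has no finite inviscid limit. For $N\ge|f|$ and $N>0$ we have $\varepsilon_Q/\varepsilon_L-1\asymp Re_b$, where $Re_b=\varepsilon/(\nu N^2)$.

With $\ell=0$, the term $V(r)=\langle\nabla X\cdot\mathbf J\rangle$ in (2.7) is the viscous term that KSW neglect. In the integral in (2.7), both derivatives in $\langle y\otimes y'\rangle$ can be moved onto the smooth function $K_r\mathsf A$. Hence

$$\big|\tfrac32T[\mathbf u,q]-V\big|\le C_r\big(M^2+\langle|v|^2\rangle\big).$$

Divide by $\varepsilon_Q$. *At fixed $r$, $f$, $N$ and Prandtl number, if $\nu\to0$ and $\nu\langle|v|^2\rangle\to0$, then*

$$\big(\tfrac32T[\mathbf u,q](r)-V(r)\big)/\varepsilon_Q\to0.\tag{3.3}$$

If the viscous term is negligible compared with $\varepsilon_Q$, then so is the third-order moment. For this forcing, (1.2) and the neglect of viscosity cannot both be right.

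### 3.2. Either rotation or stratification is strong

We return to general solutions and general forcing, with $M>0$ and $\ell\le r$. Define

$$\delta_s=\sup_{|\mathbf h|\le s}\|\delta v\|_5,\qquad\gamma=\frac{\delta_\ell}{M\ell},\qquad\Sigma=\delta_\ell^2+\frac{\mu\delta_\ell}{\ell},\qquad\Phi=\|\nabla(\mathbf F,S)\|_5.$$

Thus $\gamma$ is the Rossby or Froude number at the filter scale. The triangle inequality gives $\|\delta v\|_5\le(1+|\mathbf h|/s)\delta_s$ for every $\mathbf h$.

We first estimate the stresses, as in Constantin, E & Titi (1994) and Eyink (2005). For any two components $b_1,b_2$ of $v$,

$$\overline{b_1b_2}-\bar b_1\bar b_2=\int G_\ell\,\delta b_1\delta b_2\,d\mathbf h-\int G_\ell\,\delta b_1\,d\mathbf h\int G_\ell\,\delta b_2\,d\mathbf h.$$

The gradient is given by the same expression with each $G_\ell$ in turn replaced by $-\nabla G_\ell$. Derivatives of $G_\ell$ have zero integral, so derivatives of $\bar v$ can also be written in terms of increments. It follows that

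$$\|y\|_5\le CM\gamma,\qquad\|(\boldsymbol\tau,\boldsymbol\sigma)\|_{5/2}+\ell\,\|\nabla(\boldsymbol\tau,\boldsymbol\sigma)\|_{5/2}\le C\Sigma.\tag{3.4}$$

We next estimate $X$. In $\nabla^jK_r*\bar q_1$, all $j+1$ derivatives can be placed on $K_r$, and $\bar v$ can then be replaced by its increment. For the quadratic part, let $k$ be any derivative of $K_r$. Since $\nabla\cdot\bar{\boldsymbol\omega}=0$,

$$\int k\,(\bar{\boldsymbol\omega}\cdot\nabla\bar\theta)'\,d\mathbf h=-\int\nabla k\cdot\bar{\boldsymbol\omega}'\,\delta\bar\theta\,d\mathbf h.$$

Hölder's inequality now gives, for $j=0,1,2$,

$$\|\nabla^j(X-K_r*\bar q_1)\|_{5/2}\le CM\gamma\,\frac{\delta_r}{r^{j+1}},\qquad\|\nabla^jX\|_{5/2}\le CM(1+\gamma)\frac{\delta_r}{r^{j+1}}.\tag{3.5}$$

The three error terms in (2.7) can now be bounded. The integral is at most $C\eta M^2\gamma^2$.

In $\langle\nabla X\cdot\mathbf J\rangle$, split $Y=Y_0+y$ and integrate the $Y_0$ part by parts once more. This gives the bound

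$$CM\|\nabla^2X\|_{5/2}\|(\boldsymbol\tau,\boldsymbol\sigma)\|_{5/2}+C\|\nabla X\|_{5/2}\|\nabla(\boldsymbol\tau,\boldsymbol\sigma)\|_{5/2}\|y\|_5.$$

Finally, $s_F$ is unchanged by filtering, so

$$\mathcal E=\langle(X-K_r*\bar q_1)s_F\rangle+\langle X\,y\cdot(\nabla\times\mathbf F,\nabla S)\rangle.$$

Inserting (3.4) and (3.5), we find that *every solution satisfies*

$$\big|\tfrac32T[\bar{\mathbf u},q_\ell]-\varepsilon_L(r)\big|\le CM^2\Big[\eta\gamma^2+\gamma(1+\gamma)\Phi\frac{\delta_r}{r}+(1+\gamma)\Big(1+\frac{\gamma r}{\ell}\Big)\frac{\delta_r\Sigma}{r^3}\Big].\tag{3.6}$$

#### 3.2.1. The 2/3-law

Consider a family of solutions for which $\Phi$ is bounded and

$$\delta_s\le Us^\alpha\qquad(s\le1),\tag{3.7}$$

with fixed $U$ and fixed $0<\alpha\le\frac12$. The exponent may be arbitrarily small. These bounds also control $\mathcal M_2$, since the fields have zero mean. Choose

$$\ell=\max\big\{(r/M)^{1/(2-\alpha)},\ \mu^{1/(1+\alpha)}\big\}.$$

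Then $\gamma\le U\ell/r$ and $\Sigma\le C\ell^{2\alpha}$. For $\ell\le r\le1$, both $\ell^2/r^2$ and $\ell r^{\alpha-2}$ are at most $\ell^{2\alpha}r^{\alpha-3}$. Equations (2.8) and (3.6) therefore give the 2/3-law. *Whenever $\ell\le r\le1/k_f$,*

$$\big|T[\bar{\mathbf u},q_\ell](r)-\tfrac23\varepsilon_L\big|\le CM^2\big(r^2+\ell^{2\alpha}r^{\alpha-3}\big),\tag{3.8}$$

*where $C$ also depends on $U$, $\alpha$ and the bound on $\Phi$.*

No relation between $M$ and $\mu$ is required. For $\alpha=1/3$ the error is small compared with $M^2$ throughout the range

$$\max\big(M^{-3/17},\mu^{3/16}\big)\ll r\ll1.$$

This is a small relative error when $\varepsilon_L\asymp M^2$, as it is for symmetric forcing with $\eta_u,\eta_\theta>0$ and no drag.

The same is true with a drag $(\mathbf F,S)=-\lambda P_{k_0}v$, where $P_k$ projects onto wavenumbers up to $k$. Following Fjørtoft (1953), the energy inequality gives $\lambda\langle|P_{k_0}v|^2\rangle\le\varepsilon$. Also $|\hat q_1|\le M|\mathbf k||\hat v|$. Hence

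$$\varepsilon_L\ge M^2\big[\tfrac13\min(\eta_u,\eta_\theta)-k_0^2\varepsilon\big].$$

The bracket is positive when $\mathbf u$ and $\theta$ are stirred comparably at wavenumbers well above $k_0$.

#### 3.2.2. Bounded energy alone is not enough

Only the filtered equations have been used, so a force at wavenumbers above $2/\ell$ affects none of the filtered relations. Take $f=0$, any $N>0$, an integer $k_s>2/\ell$ and $\nu=\kappa=k_s^{-2}$. Apply the force $\hat{\mathbf x}\sin k_sz$, together with the noise $\boldsymbol\phi_1=\hat{\mathbf y}\cos x$, $\boldsymbol\phi_2=\hat{\mathbf y}\sin x$, $\psi_n=0$. Then

$$\theta=0,\qquad\mathbf u=\big(\sin\zeta,\ \mathrm{Re}[B(\zeta,t)e^{ix}],\ 0\big),\qquad\zeta=k_sz,$$

is an exact solution provided that

$$dB=-(L+\nu)B\,dt+d\beta_1-i\,d\beta_2,\qquad L=-\partial_\zeta^2+i\sin\zeta.$$

The real part of an eigenvalue of $L$ is $|\partial_\zeta B|_2^2/|B|_2^2$. This is positive, since constants are not eigenfunctions. The semigroup $e^{-tL}$ is compact, so it decays exponentially, at a rate independent of $k_s$. The stationary Gaussian solution therefore has all energy moments bounded as $k_s\to\infty$.

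By (2.10), $\Pi_\ell\to\varepsilon_L=N^2/2$. However, $\bar{\mathbf u}$ points along $\hat{\mathbf y}$ and $q_\ell$ depends only on $x$, so $T[\bar{\mathbf u},q_\ell]=0$ for every $N$. The hypothesis of the flux law is thus attainable with a positive flux, but (3.7) cannot be replaced by a bound on the energy.

### 3.3. The quasi-geostrophic limit

When $m=\min(N,|f|)$ is large, the filter can be removed and (3.7) can be weakened. The waves may have amplitude of order one, and $f/N$ is unrestricted.

Let

$$\mathcal Lv=\big(\mathbb P(N\theta\hat{\mathbf z}-f\hat{\mathbf z}\times\mathbf u),\,-Nw\big),$$

where $\mathbb P$ is the solenoidal projection. At each $\mathbf k\ne0$ this operator is skew-Hermitian, with eigenvalues $0$ and $\pm i(N^2k_h^2+f^2k_z^2)^{1/2}/|\mathbf k|$. This gives the usual orthogonal splitting $v=v^B+v^W$ into balanced and wave parts (Bartello 1995). We have $\mathcal Lv^B=0$ and $q_1(v^W)=0$, and $\mathcal L^{-1}$ has norm at most $1/m$ on the waves.

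The nonlinear term in the equation for $q_1$ is

$$\mathcal N(v)=N\big[\nabla\times\nabla\cdot(\mathbf u\mathbf u)\big]_3+f\partial_z\nabla\cdot(\mathbf u\theta).$$

Put $\chi=K_r*q_1$. Apply Itô's formula to each $|\hat q_1(\mathbf k)|^2$ and sum with the rapidly decreasing weights $\hat K(r\mathbf k)$. Stationarity gives

$$\big|\langle\chi\,\mathcal N(v)\rangle-\varepsilon_L(r)\big|\le C_rM^2\mu\langle|v|^2\rangle.\tag{3.9}$$

For smooth $v$, expanding the derivatives gives

$$\mathcal N(v)=\mathbf u\cdot\nabla q_1+f\partial_z\mathbf u\cdot\nabla\theta-N\boldsymbol\omega\cdot\nabla w=\mathbf u\cdot\nabla q_1+\partial_{\mathcal L}q_2,\tag{3.10}$$

where $\partial_{\mathcal L}$ is the time derivative under the linear flow $\dot v=\mathcal Lv$. In particular, $\mathcal N(v^B)=\mathbf u^B\cdot\nabla q_1$. By (2.6), and by the density of smooth fields in $H^1$,

$$\tfrac32T[\mathbf u^B,q_1]=\langle\chi\,\mathcal N(v^B)\rangle.\tag{3.11}$$

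It remains to bound the mean of $\Delta=\{\chi(\mathcal N(v)-\mathcal N(v^B))\}$.

Let $\boldsymbol\xi$ be the velocity part of $\mathcal L^{-1}v^W$. Then $\partial_{\mathcal L}\boldsymbol\xi=\mathbf u^W$ and $\partial_{\mathcal L}q_1=0$, so (3.10) gives

$$\mathcal N(v)-\mathcal N(v^B)=\partial_{\mathcal L}\mathcal H(v),\qquad\mathcal H(v)=q_2+\boldsymbol\xi\cdot\nabla q_1.\tag{3.12}$$

This identity expresses the absence of resonant forcing of the balanced flow by waves (Bartello 1995; Embid & Majda 1998). To use it uniformly in $Re$, we first truncate at a wavenumber $\Lambda\ge1$.

Both derivatives in $\mathcal N$ can be moved onto $\chi$. The decay of $\hat K$ gives

$$|\nabla^2P_\Lambda\chi|_\infty+\Lambda\,|\nabla^2(1-P_\Lambda)\chi|_\infty\le C_rM|v|_2.$$

Replacing $\chi$ by $P_\Lambda\chi$ and then $v^W$ by $P_\Lambda v^W$ therefore changes $\Delta$ by at most

$$C_rM^2|v|_2^2\big(\Lambda^{-1}|v|_2+|(1-P_\Lambda)v^W|_2\big).\tag{3.13}$$

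Every remaining term contains both $P_\Lambda\chi$ and $P_\Lambda v^W$. Only the modes of $v^B$ with $|\mathbf k|\le2\Lambda$ can then contribute. These projections commute with $\mathcal L$, and $\partial_{\mathcal L}\chi=0$. By (3.12), the truncated $\Delta$ thus equals $\partial_{\mathcal L}H$, where

$$H=\big\{P_\Lambda\chi\;\mathcal H(P_{2\Lambda}v^B+P_\Lambda v^W)\big\}.$$

The function $H$ is a cubic polynomial in the modes $|\mathbf k|\le2\Lambda$, with coefficients at most $C_{r,\Lambda}M^2/m$. Apart from $\mathcal Lv$, the drift of these modes is at most $C_\Lambda(1+|v|_2+|(\mathbf F,S)|_2)^2$. Itô's formula and the stationarity of $H$ then give

$$|\mathbb E\,\partial_{\mathcal L}H|\le C_{r,\Lambda}(1+\mathcal M_4)M^2/m.\tag{3.14}$$

Define $E_W(\Lambda)=\langle|(1-P_\Lambda)v^W|^2\rangle$, which measures the wave energy beyond $\Lambda$. Combine (3.9), (3.11), (3.13) and (3.14), using the Cauchy–Schwarz inequality in (3.13). *Every solution satisfies*

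$$\frac{\big|\tfrac32T[\mathbf u^B,q_1]-\varepsilon_L(r)\big|}{M^2}\le C_r\mu\langle|v|^2\rangle+(1+\mathcal M_4)\Big[\frac{C_r}{\Lambda}+C_rE_W(\Lambda)^{1/2}+\frac{C_{r,\Lambda}}{m}\Big].\tag{3.15}$$

Take the limit along a sequence of solutions, then let $\Lambda\to\infty$, and finally use (2.8). This proves the QG form of the 2/3-law. *Let $m\to\infty$ and $\mu\to0$ along any sequence for which $\mathcal M_4$ is bounded and $\lim_{\Lambda\to\infty}\limsup E_W(\Lambda)=0$. Then*

$$\lim_{r\to0}\ \limsup\ M^{-2}\big|T[\mathbf u^B,q_1](r)-\tfrac23\varepsilon_L\big|=0.\tag{3.16}$$

The wave condition holds under any uniform bound on the wave spectrum steeper than $k^{-1}$. No uniform regularity is required of the balanced flow.

In the order of limits used by KSW, the wave condition is automatic for the Galerkin-limit solutions of §2. Indeed, the energy inequality gives $E_W(\Lambda)\le\varepsilon/(\min(\nu,\kappa)\Lambda^2)$. Letting $m\to\infty$ at fixed $\nu,\kappa$, and then $\Lambda\to\infty$, leaves only the first term on the right of (3.15).

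The angular average in (3.16) is essential. Because $\mathbf u^B$ is horizontal, the vector $\langle\delta\mathbf u^Bq_1q_1'\rangle$ cannot have a non-zero isotropic form, even after vertical stretching (compare Lindborg 2007). The proof works for any even, smooth, compactly supported $K$ with unit integral. The coefficient 2/3 is therefore unchanged if the spheres are taken in a fixed stretched coordinate system.

## 4. Summary and discussion

Table 1 lists the results. None assumes that the flow is isotropic.

| Regime | Cases of KSW | Fields | Main hypothesis | Result |
|---|---|---|---|---|
| Any fixed $Ro$, $Fr$ | i, v, vi and all finite values | filtered | $\mu\mathcal M_4\to0$ | flux law (2.10) |
| Any fixed $Ro$, $Fr$ | i, v, vi and all finite values | full $q$ | smoothness | exact $\varepsilon_Q$ (3.2); obstruction (3.3) |
| $Ro\to0$ or $Fr\to0$, any $Re_b$ | ii, iii, iv | filtered | (3.7) for some $\alpha>0$ | 2/3-law with rate (3.8) |
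| $Ro,Fr\to0$, any $Re_b$ | ii | $\mathbf u^B$, $q_1$ | bounded $\mathcal M_4$; small wave tail | 2/3-law (3.16) |

*Table 1. Laws for potential vorticity at large Reynolds number.*

The 2/3-law does not require $q_1$ to dominate the potential enstrophy. It persists as $Re_b\to\infty$, provided that its coefficient is $\varepsilon_L$ and the resolved or balanced fields are used. The excess $\varepsilon_Q-\varepsilon_L$ arises because large-scale stirring multiplies small-scale gradients in (2.4), and so injects potential enstrophy directly at small scales. By (3.2), this excess is negligible only at small $Re_b$ when $N\ge|f|$. That is the threshold Waite (2013) observed numerically for linearity of the potential vorticity.

The relations (2.7), (2.9), (3.6) and (3.15) hold for every solution. Their limiting forms rest on uniform bounds that we have not proved for general three-dimensional flows, just as the energy bound behind the rigorous 4/5-law remains unproved. In particular, (3.7) is not expected to hold for layered stratified turbulence in which a finite fraction of the energy lies at vertical scales of order $Fr$ (Lindborg 2006). Section 3.2.2 shows how thin layers can defeat the filtered 2/3-law while the flux law continues to hold.

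The closed forms (2.10) and (3.2) are specific to white-noise forcing, whereas (3.8) and (3.16) allow general band-limited forces. Since (2.9) and (3.6) involve only the equations for wavenumbers below $2/\ell$, they also hold for spectrally truncated flows, and could be tested directly in simulations.
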